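\documentclass[reqno,12pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,geometry,hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\cH}{\mathcal H}
\newcommand{\cN}{\mathcal N}
\newcommand{\bN}{\overline{\mathcal N}}
\newcommand{\cE}{\mathcal E}
\newcommand{\cX}{\mathcal X}
\newcommand{\fe}{\mathfrak e}
\newcommand{\fp}{\mathfrak p}
\newcommand{\fs}{\mathfrak s}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\eps}{\varepsilon}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}

\begin{document}

\title[Klein-Gordon equations with non-integrable damping]{Long time dynamics for nonlinear Klein-Gordon equations with non-integrable damping}
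\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study radial solutions of focusing subcritical Klein-Gordon equations whose damping coefficient $\alpha(t)$ decreases to $0$. Burq, Raugel and Schlag obtained convergence of global solutions to an equilibrium for $\alpha=(1+t)^{-a}$ with $a<\frac13$, or $a<\frac12$ for isolated equilibria. We prove convergence whenever $\int_0^\infty\alpha=\infty$, at the rate $\exp(-\kappa\int_0^t\alpha)$ for every $\kappa<1$. The condition and the exponent are optimal. We assume that the equilibria are radially nondegenerate. This holds for all subcritical pure powers in dimensions $d\ge3$, and we show that it is equivalent to the {\L}ojasiewicz-Simon inequality on which the earlier proof rests. The main step is a rigidity theorem: an undamped solution which leaves an equilibrium exponentially must radiate.
\end{abstract}

\maketitle

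\section{Introduction}

The soliton resolution conjecture predicts that a global solution of a nonlinear dispersive equation eventually separates into solitary waves and radiation. For radial solutions of the three-dimensional energy-critical wave equation, this is a theorem of Duyckaerts, Kenig and Merle \cite{DKM}. Their proof detects nonstationary behavior through energy which stays outside a light cone. Klein-Gordon waves travel at speeds below one and leave no such energy, and for subcritical Klein-Gordon equations the conjecture is open.

Damping makes the problem accessible. For a constant damping coefficient, Burq, Raugel and Schlag \cite{BRS1} proved that every global radial solution converges to an equilibrium; see \cite{LZ,CMY} for results without symmetry. In \cite{BRS2} they approached the conservative equation by letting the coefficient decay like $(1+t)^{-a}$. They obtained convergence for $a<\frac13$, and for $a<\frac12$ when the equilibria are isolated. To our knowledge these ranges have not been improved. They also singled out non-integrability of the coefficient as the minimal assumption, and under it they obtained convergence along a sequence of times. We show here that this minimal assumption gives convergence of the whole trajectory.

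Let $d\ge2$ and $\cH=H^1_{rad}(\R^d)\times L^2_{rad}(\R^d)$. The equation is
\begin{equation}\tag*{$(KG)_\alpha$}\label{KG}
u_{tt}+2\alpha(t)u_t-\Delta u+u-f(u)=0,\qquad \vec u=(u,u_t)\in\cH .
\end{equation}
Here $f\in C^1(\R)$, $f(0)=0$ and $F(y)=\int_0^yf$. We suppose throughout that, for some $\gamma>0$,
\begin{equation}\tag*{$(H.1)_f$}\label{H1}
\int_{\R^d}\big(\varphi f(\varphi)-2(1+\gamma)F(\varphi)\big)\,dx\ge0\qquad\text{for all }\varphi\in H^1(\R^d),
\end{equation}
and that
\begin{equation}\tag*{$(H.2)_f$}\label{H2}
|f'(y)|\le C\big(|y|^\beta+|y|^{\theta-1}\big),\qquad 0<\beta\le\theta-1,\quad (d-2)\theta<d+2 .
\end{equation}
Every nonlinearity considered in \cite{BRS2} is of this kind. The coefficient $\alpha\in C^1([0,\infty))$ is always non-increasing with limit $0$. The only quantitative hypothesis on it is
\begin{equation}\tag*{$(H)_\alpha$}\label{Ha}
A(t):=\int_0^t\alpha(s)\,ds\longrightarrow\infty\qquad\text{as }t\to\infty .
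\end{equation}
An \emph{equilibrium} is a solution $Q\in H^1_{rad}$ of $-\Delta Q+Q=f(Q)$. It is \emph{nondegenerate} if $L_Q=-\Delta+1-f'(Q)$ has no kernel in $H^1_{rad}$. The notion of solution of \ref{KG} is recalled in Section~\ref{s:basic}.

\begin{theorem}\label{T1}
Assume \ref{Ha}, and let $\vec u$ be a solution of \ref{KG} on $[0,\infty)$. There are an equilibrium $Q$ and times $t_n\to\infty$ such that $\vec u(t_n)\to(Q,0)$ in $\cH$. If one such $Q$ is nondegenerate, then $\vec u(t)\to(Q,0)$ as $t\to\infty$, and for every $\kappa<1$
\begin{equation}\label{rate}
\|\vec u(t)-(Q,0)\|_{\cH}\le C_\kappa\, e^{-\kappa A(t)},\qquad t\ge0 .
\end{equation}
\end{theorem}

No bound on the trajectory is assumed. The theorem covers $(1+t)^{-a}$ for all $0<a\le1$, as well as $\mu/(1+t)$ for every $\mu>0$ and $1/((2+t)\log(2+t))$.

For $d\ge3$ and $f(y)=|y|^{p-1}y$ with $1<p<\frac{d+2}{d-2}$, every equilibrium is nondegenerate. This is clear for $Q=0$, and it is due to Kwong \cite{Kw} for equilibria of one sign. For sign-changing ones, Tang \cite[Lemma 3.1(b) and Section 5.8]{Tang} proved that the regular radial solution of $L_Q\varphi=0$ is unbounded; the resulting nondegeneracy is recorded in \cite[Lemma 4.1]{GJL}. In the model case the result is therefore unconditional.

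\begin{corollary}\label{C1}
Let $d\ge3$ and $f(y)=|y|^{p-1}y$ with $1<p<\frac{d+2}{d-2}$, and assume \ref{Ha}. Then every global radial solution of \ref{KG} converges to an equilibrium and satisfies \eqref{rate}.
\end{corollary}

Small solutions show that \ref{Ha} is necessary and that $\kappa>1$ is impossible.

\begin{theorem}\label{T2}
Let $\vec u$ be a global solution with $\|\vec u(0)\|_\cH$ small and nonzero. If $\int_0^\infty\alpha<\infty$, then $\vec u$ does not converge to an equilibrium along any sequence of times. If \ref{Ha} holds, then $\|\vec u(t)\|_\cH=e^{-(1+o(1))A(t)}$.
\end{theorem}

Nondegeneracy does not appear in the statements of \cite{BRS2}, so a comparison is in order. Let $J(\varphi)=\frac12\|\varphi\|_{H^1}^2-\int F(\varphi)$. Both convergence theorems of \cite{BRS2} rely on the inequality
\begin{equation}\label{LS}
|J(\varphi)-J(Q)|\le C\|J'(\varphi)\|_{H^{-1}}^2\qquad\text{for }\varphi\text{ near }Q\text{ in }H^1_{rad},
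\end{equation}
which \cite[Theorem A.1]{BRS2} asserts for every equilibrium. It is deduced there from a theorem of Haraux and Jendoubi \cite{HJ}. At a degenerate $Q$ that theorem requires the nearby equilibria to form a curve, and this is not verified. We prove in Appendix~\ref{app} that \emph{\eqref{LS} holds at all equilibria if and only if they are all nondegenerate}. Thus Theorem~\ref{T1} applies to every $f$ for which \cite[Theorem A.1]{BRS2} is true.

We do not prove convergence when all the limit equilibria of a solution are degenerate. Degenerate equilibria are to be expected for some $f$, in view of the non-uniqueness examples of \cite{DPG}. We also leave out $d=1$, where the radial embedding is not compact and multi-solitons occur for constant damping \cite{CMY}.

The method gives a statement about the conservative equation as well. It excludes all homoclinic and heteroclinic orbits issuing from a nondegenerate equilibrium. For the ground state of the cubic equation in $\R^3$, compare the one-pass theorem of Nakanishi and Schlag \cite{NS}.

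\begin{theorem}\label{T3}
Let $\alpha\equiv0$ and let $\vec u$ be a solution on $\R$. Suppose that $\vec u(t)\to(Q,0)$ as $t\to-\infty$, with $Q$ nondegenerate, and that $\liminf_{t\to+\infty}\|u_t(t)\|_{L^2}=0$. Then $u\equiv Q$.
\end{theorem}

Let us describe the proof. An excursion away from $Q$ at time $t$ dissipates an energy of order $\alpha(t)$, while the energy in excess of $J(Q)$ may be as large as $e^{-2A(t)}$. When $\alpha=\mu/(1+t)$ with $\mu$ small, there is enough energy for infinitely many excursions, so we exclude them in another way. A sequence of excursions converges to a solution $U$ of the undamped equation which tends to $Q$ exponentially as $t\to-\infty$. Since the damped solution has no energy left to lose in the limit, $U$ cannot radiate. We then show that such a $U$ equals $Q$. For positive times the whole argument takes place far from the origin, so we never need a uniform bound for the $\cH$ norm.

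The scheme of producing a non-radiating limit and proving that it is rigid goes back to Martel and Merle \cite{MM}. That an unstable mode has to radiate was exploited for the critical wave equation in \cite{JLSX}, by means of channels of energy. For scalar ordinary differential equations, convergence under \ref{Ha} was studied in \cite{CEG}. Other borrowed ideas are credited where they are used.

Section~\ref{s:basic} collects basic facts. Section~\ref{s:bounds} bounds global solutions on average, and Section~\ref{s:seq} constructs two sequences of times. Sections~\ref{s:rad} and~\ref{s:rig} contain the main work: the absence of radiation and the rigidity theorem. The three theorems are proved in Section~\ref{s:proofs}.

\section{Basic properties}\label{s:basic}

\subsection{Solutions}
We write $\|\cdot\|$ and $\la\cdot,\cdot\ra$ for the norm and the pairing of $L^2(\R^d)$, and $t_\pm=\max(\pm t,0)$. The energy is $E(\vec u)=J(u)+\frac12\|u_t\|^2$. A \emph{solution} is a function $\vec u\in C(I;\cH)$ which satisfies \ref{KG} in distributions, together with the identity
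\begin{equation}\label{energy}
\frac{d}{dt}E(\vec u(t))=-2\alpha(t)\|u_t(t)\|^2 .
\end{equation}
For $d\le6$ and the nonlinearities of \cite{BRS2}, each datum in $\cH$ generates such a solution, which is either global or blows up in finite time \cite[Theorem 2.5]{BRS2}.

By \ref{H2}, $J$ is of class $C^2$ on $H^1$, with $J''(Q)=L_Q$. On bounded subsets of $H^1_{rad}$, the maps
\begin{equation}\label{maps}
\varphi\mapsto\int F(\varphi),\qquad \varphi\mapsto\int\varphi f(\varphi),\qquad \varphi\mapsto f(\varphi)\in H^{-1}
\end{equation}
are Lipschitz for the norm of $L^{2+\beta}\cap L^{\theta+1}$. By interpolation they are uniformly continuous for the $L^2$ norm on these sets. By the compactness of the radial embedding \cite{St}, they send weakly convergent sequences to convergent ones.

\subsection{Spectral properties and the flow near an equilibrium}
By elliptic theory, an equilibrium is of class $C^2$ and satisfies $|Q|+|\nabla Q|\le Ce^{-|x|/2}$. The essential spectrum of $L_Q$ on $L^2_{rad}$ is $[1,\infty)$. Hence the spectral projection $\Pi$ onto the negative spectrum has finite rank, and it extends to $H^{-1}$. Given a solution $\vec u$, put
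\begin{gather*}
v=u-Q,\qquad \nu(t)=\|\vec u(t)-(Q,0)\|_\cH,\qquad D(t)=E(\vec u(t))-J(Q),\\
b=\Pi v,\qquad Z=\|b\|^2,\qquad Y=\|b\|+\|b'\| .
\end{gather*}

\begin{lemma}\label{L:local}
Let $Q$ be nondegenerate. There are $\lambda\in(0,\frac14]$ and $C,\delta_0>0$ such that, on any interval where $\nu\le\delta_0$, $\alpha\le\delta_0$ and $D\ge0$,
\begin{equation}\label{local}
\nu^2\le C(D+Z),\qquad Z''\ge4\lambda^2(Z-D),\qquad |Y'|\le C(Y+\sqrt D).
\end{equation}
\end{lemma}

\begin{proof}
Taylor's formula gives
\begin{equation}\label{taylor}
2D=\|v_t\|^2+\la L_Qv,v\ra+o(\nu^2),\qquad \|J'(u)-L_Qv\|_{H^{-1}}=o(\nu).
\end{equation}
By nondegeneracy, $\la L_Qv,v\ra\ge c\|v\|_{H^1}^2-CZ$, and the first inequality follows. Choose $\lambda$ so that $L_Q\le-4\lambda^2$ on the range of $\Pi$. Since $b''=-L_Qb-2\alpha b'+o(\nu)$,
\[
Z''\ge2\|b'\|^2+8\lambda^2Z-4\alpha\|b\|\|b'\|-o(\nu^2)\ge(8\lambda^2-2\alpha^2)Z-o(1)(D+Z).
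\]
This gives the second inequality for $\delta_0$ small. Finally, $|Y'|\le\|b'\|+\|b''\|\le C\nu$.
\end{proof}

\section{Averaged bounds for global solutions and the functional \texorpdfstring{$K_0$}{K0}}\label{s:bounds}

Let $K_0(\varphi)=\|\varphi\|_{H^1}^2-\int\varphi f(\varphi)$. Hypothesis \ref{H1} gives
\begin{equation}\label{AR}
\gamma\|u\|_{H^1}^2+(1+\gamma)\|u_t\|^2\le2(1+\gamma)E(\vec u)-K_0(u),
\end{equation}
and the equation gives
\begin{equation}\label{virial}
\frac d{dt}\la u,u_t\ra=\|u_t\|^2-K_0(u)-2\alpha\la u,u_t\ra .
\end{equation}
The next lemma is Cazenave's convexity argument \cite{Caz}; compare \cite[Section 3]{BRS2}. It does not use \ref{Ha}.

\begin{lemma}\label{L:avg}
A solution on $[0,\infty)$ satisfies $E(\vec u(t))\ge0$, $\sup_t\|u(t)\|<\infty$, and
\begin{equation}\label{avg}
\sup_t\int_t^{t+1}\|\vec u(s)\|_\cH^2\,ds<\infty .
\end{equation}
\end{lemma}

\begin{proof}
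Take any $t_1$ with $2\alpha(t_1)\le\gamma$. Put $h=\|u\|^2$ and $\Lambda=4(1+\gamma)E(\vec u(t_1))$. By \eqref{AR} and \eqref{virial},
\begin{equation}\label{hh}
h''\ge(4+\gamma)\|u_t\|^2+\gamma\|u\|_{H^1}^2-\Lambda,\qquad t\ge t_1 .
\end{equation}
Suppose that $\gamma h>\Lambda$ and $h'>0$ at some time after $t_1$. By \eqref{hh} both inequalities persist, and $hh''\ge(1+\gamma/4)h'^2$ from then on. Thus $h^{-\gamma/4}$ is positive, concave and strictly decreasing on a half-line, which is impossible.

So $h'\le0$ whenever $\gamma h>\Lambda$, and $h$ is bounded. If $\Lambda<0$, we would have both $h'\le0$ and $h''\ge|\Lambda|$ on $[t_1,\infty)$, which is absurd. Hence $E\ge0$. To obtain \eqref{avg}, integrate \eqref{hh} against translates of a nonnegative test function and move both derivatives onto the test function.
\end{proof}

\section{Two sequences of times}\label{s:seq}

In this section \ref{Ha} holds and $\vec u$ is a global solution.

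\subsection{Convergence along a sequence}
The following is essentially \cite[Theorem 1.3]{BRS2}. We give a proof which avoids Strichartz estimates.

\begin{proposition}\label{P:seq}
There are an equilibrium $Q$ and times $t_n\to\infty$ with $\vec u(t_n)\to(Q,0)$ in $\cH$.
\end{proposition}

\begin{proof}
By \eqref{energy} and Lemma~\ref{L:avg}, $E(\vec u(t))$ has a finite limit and $\int_0^\infty\alpha\|u_t\|^2<\infty$. Since $\alpha$ is monotone and not integrable, there are integers $j_n\to\infty$ such that $u_n=u(j_n+\cdot)$ satisfies $\int_0^1\|\partial_tu_n\|^2\to0$. In particular the oscillation of $u_n$ on $[0,1]$ tends to $0$ in $L^2$.

Let $\chi\in C_c^\infty(0,1)$ be nonnegative with integral $1$. By \eqref{virial} and the bound on $\|u\|$,
\begin{equation}\label{Kavg}
\int_0^1\chi(t)K_0(u_n(t))\,dt\to0 .
\end{equation}
Hence $K_0(u_n(\tau_n))\to0$ for some $\tau_n\in[0,1]$, and $\|\vec u_n(\tau_n)\|_\cH\le M$ by \eqref{AR}.

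Now $\|\vec u_n\|_\cH^2=2E(\vec u_n)+2\int F(u_n)$. As long as $\|\vec u_n\|_\cH\le M+1$, the right side differs from its value at $\tau_n$ by $o(1)$, by the uniform continuity of \eqref{maps}. By continuity in time, this remains true on all of $[0,1]$. Along a subsequence, therefore, $\|\vec u_n(t)\|_\cH^2$ tends to a constant $\ell$ uniformly on $[0,1]$, and $u_n(t)\rightharpoonup Q$ for a function $Q$ independent of $t$. The quantities \eqref{maps} converge uniformly in $t$.

Testing the equation against $\chi(t)\varphi(x)$ shows that $Q$ is an equilibrium. Then \eqref{Kavg} gives $\ell=\int Qf(Q)=\|Q\|_{H^1}^2$. Weak convergence and convergence of the norms yield $\vec u_n(\tau_n)\to(Q,0)$.
\end{proof}

\subsection{Exit times}\label{ss:exit}
Let $Q$ and $t_n$ be as in Proposition~\ref{P:seq}. Then $D(t)=2\int_t^\infty\alpha\|u_t\|^2$ decreases to $0$. Suppose that $Q$ is nondegenerate and that $\nu(t)$ does \emph{not} tend to $0$. Fix $0<\delta<\min(\delta_0,\limsup_{t\to\infty}\nu)$. For large $n$, let $s_n$ be the first time after $t_n$ at which $\nu=\delta$.

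\begin{lemma}\label{L:exit}
We have $s_n-t_n\to\infty$, and for every $t\le0$,
\begin{equation}\label{exit}
\limsup_n\nu(s_n+t)\le Ce^{\lambda t},\qquad \liminf_nY(s_n+t)>0 .
\end{equation}
\end{lemma}

\begin{proof}
Lemma~\ref{L:local} applies on $[t_n,s_n]$ for large $n$. Its first inequality gives $Y(s_n)\ge c\delta$. Its third inequality and Gronwall's lemma give
\[
Y(t)\ge c\delta e^{-C(s_n-t)}-\sqrt{D(t_n)},\qquad t_n\le t\le s_n .
\]
Since $Y(t_n)\to0$, it follows that $s_n-t_n\to\infty$, and the second part of \eqref{exit} follows too. The second inequality of \eqref{local} and the maximum principle give
\[
Z(t)\le\delta^2e^{-2\lambda(s_n-t)}+\nu(t_n)^2+D(t_n),\qquad t_n\le t\le s_n .
\]
We conclude with $\nu^2\le C(D+Z)$.
\end{proof}

\section{The excursions do not radiate}\label{s:rad}

We keep the setting of Section~\ref{ss:exit}. Sections~\ref{ss:ext} and~\ref{ss:mor} use only \eqref{avg}, the first part of \eqref{exit}, and
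\begin{equation}\label{used}
\liminf_{t\to\infty}\|u_t(t)\|=0,\qquad \int_{s_n}^\infty\alpha\|u_t\|^2\,dt\to0 .
\end{equation}

\subsection{Bounds away from the origin}\label{ss:ext}
Let $r=|x|$, $m=\frac{d-1}2$ and $W=r^mu$. Then
\begin{equation}\label{Weq}
\begin{gathered}
W_{tt}+2\alpha W_t-W_{rr}+W=G_W(r,W),\\
G(r,W)=r^{2m}F(r^{-m}W)-\frac{m(m-1)}{2r^2}W^2 .
\end{gathered}
\end{equation}
Here $G_r$ and $G_W$ denote the partial derivatives of the function $G$. Put $q=\min(\frac12,m\beta)>0$. For $r\ge1$ and $W$ in a bounded set,
\begin{equation}\label{Gest}
|G|+|WG_W|+r|G_r|\le Cr^{-q}W^2,\qquad |G_W|\le C(r^{-2}+|W|^\beta)|W| .
\end{equation}
The densities
\[
\fe=\tfrac12(W_t^2+W_r^2+W^2)-G,\qquad \fp=-W_tW_r,\qquad \fs=\tfrac12(W_t^2+W_r^2-W^2)+G
\]
satisfy
\begin{equation}\label{cons}
\partial_t\fe+\partial_r\fp=-2\alpha W_t^2,\qquad \partial_t\fp+\partial_r\fs=G_r-2\alpha\fp
\end{equation}
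in distributions on $r>0$. This is justified by mollification, since $W$, its first derivatives and $W_{tt}-W_{rr}$ are locally square integrable. For $R\ge1$ set
\[
\cN(t,R)=\int_R^\infty(W_t^2+W_r^2+W^2)\,dr,\qquad \bN(t,R)=\limsup_n\cN(s_n+t,R).
\]
Then $\sup_{r\ge R}W(t,r)^2\le\cN(t,R)\le C\|\vec u(t)\|_\cH^2$.

\begin{lemma}\label{L:ext}
There are $R_0\ge2$ and $M$ such that $\cN(t,R_0)\le M^2$ for $t\ge1$, and $|G|\le W^2/4$ for $t\ge1$, $r\ge R_0$. Moreover,
\begin{equation}\label{ext}
\bN(t,R)\le C\min\big(1,e^{-\lambda(R-t_+)}\big),\qquad t\in\R,\ R\ge R_0 .
\end{equation}
\end{lemma}

\begin{proof}
Where $|G|\le W^2/4$, we have $|\fp|\le\fe$, and $\fe$ lies between $\frac14$ and $1$ times the integrand of $\cN$. If this holds in an exterior cone, the first identity of \eqref{cons} gives
\begin{equation}\label{cone}
\cN(t+s,R+s)\le4\cN(t,R),\qquad s\ge0 .
\end{equation}
By \eqref{avg} there is $M_0>0$ such that every interval $[t-1,t]$ contains a time $t_0$ with $\cN(t_0,1)\le M_0^2$. By \eqref{Gest}, we can choose $R_0$ so that $|G|\le W^2/4$ when $r\ge R_0-1$ and $|W|\le3M_0$. As long as $\cN(t_0+s,R_0-1+s)\le9M_0^2$, \eqref{cone} improves this bound to $4M_0^2$. By continuity, the first assertions hold with $M=2M_0$. In particular \eqref{cone} holds for all $t\ge1$ and $R\ge R_0$.

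For $t\le0$, \eqref{exit} and the decay of $Q$ give $\bN(t,R)\le C(e^{2\lambda t}+e^{-R/2})$. Now let $t\in\R$ and $\ell=R-t_+$. We may assume $\ell\ge2R_0$. If $t\le-\ell/2$, the last bound gives \eqref{ext}. Otherwise \eqref{cone} gives $\bN(t,R)\le4\bN(-\ell/2,\ell/2)\le Ce^{-\lambda\ell}$, because $\lambda\le\frac14$.
\end{proof}

\subsection{A Morawetz estimate}\label{ss:mor}
We now pass from the light cone to cones of arbitrarily small speed. The weight below is a convex function of $r/t$, as in the propagation estimates of scattering theory \cite{Gr}.

\begin{proposition}\label{P:mor}
For all $c>0$ and $k\ge1$,
\begin{equation}\label{poly}
\bN(t,R)\le C_{c,k}R^{-k}\qquad\text{for }t\ge0,\ R\ge\max(ct,R_0).
\end{equation}
\end{proposition}

\begin{proof}
Put $\cE(T,c)=\sup_{t\ge0}\bN(t,c(t+T))$. We shall prove that, for $0<c_1<c_2<1$ and $T\ge R_0/c_1$,
\begin{equation}\label{iter}
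\cE(T,c_2)\le C\big(T^{-q}\cE(T,c_1)+e^{-\lambda c_1T}\big),
\end{equation}
with $C$ independent of $T$. Starting from $\cE\le M^2$, finitely many applications of \eqref{iter} give $\cE(T,c/2)\le C_{c,k}T^{-k}$ for $c<1$ and large $T$. The choice $T=R/c$ then yields \eqref{poly}.

Let $\phi$ be smooth and convex, with $\phi=0$ on $(-\infty,c_1]$, $\phi''=0$ on $[c_2,\infty)$ and $\phi(c_2)>0$. Set
\[
\tau=t+T,\qquad\rho=r/\tau,\qquad\Phi=\tau\phi(\rho),\qquad\zeta=\frac{(1-\rho^2)\phi''(\rho)}{2\tau}.
\]
The first derivatives of $\Phi$ are bounded, and $\Phi_t=\phi-\rho\phi'\le0$. Also
\[
(\Phi_{tt},\Phi_{tr},\Phi_{rr})=\tau^{-1}\phi''(\rho)\,(\rho^2,-\rho,1).
\]
In the rest of the proof, $W$, $u_t$ and $\alpha$ are evaluated at time $s_n+t$ with $t\ge0$. We write $\cN_n(t)=\cN(s_n+t,c_1\tau)$. Constants do not depend on $n$, $t$ or $T$.

\emph{Step 1: an almost monotone quantity.} Let
\[
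P=\int(\Phi_t\fe+\Phi_r\fp)\,dr,\qquad I=\int\zeta WW_t\,dr .
\]
By \eqref{cons} and \eqref{Weq},
\begin{align*}
P'&=\int\frac{\phi''}\tau(\rho^2\fe-2\rho\fp+\fs)+\int\Phi_rG_r-2\alpha\int(\Phi_tW_t^2+\Phi_r\fp),\\
I'&=\int\zeta(W_t^2-W_r^2-W^2+WG_W)+\int W(\zeta_tW_t-\zeta_rW_r)-2\alpha I .
\end{align*}
We have the algebraic identity
\[
\rho^2\fe-2\rho\fp+\fs=(W_r+\rho W_t)^2+\tfrac12(1-\rho^2)(W_t^2-W_r^2-W^2+2G).
\]
Discard the square, and use \eqref{Gest}, the bound $|\zeta_t|+|\zeta_r|\le C\tau^{-2}$ and Lemma~\ref{L:ext}. This gives
\[
(P-I)'\ge-C_1\tau^{-1-q}\cN_n-C\alpha\|u_t\| .
\]
Since $\Phi_t\fe\le0$, we also have $P-I\le C\|u_t\|$.

\emph{Step 2: integration from infinity.} The function
\[
B(t)=P(t)-I(t)-C_1\int_t^\infty(t'+T)^{-1-q}\cN_n(t')\,dt'
\]
satisfies $B'\ge-C\alpha\|u_t\|$ and $B\le C\|u_t\|$. Multiplying these two facts gives
\[
(B_+^2)'\ge-C\alpha\|u_t\|^2 .
\]
We integrate from $t$ up to a sequence of times along which $\|u_t\|\to0$. By \eqref{used}, $\sup_{t\ge0}B_+(t)\to0$ as $n\to\infty$. Since $|I|\le C\tau^{-1}\cN_n$ and $\cN_n\le M^2$, Fatou's lemma gives
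\begin{equation}\label{Pbound}
\limsup_nP(t)\le CT^{-q}\cE(T,c_1),\qquad t\ge0 .
\end{equation}

\emph{Step 3: the weighted energy.} Let $\chi$ be smooth, with $0\le\chi\le1$, $\chi=1$ on $(-\infty,2]$ and $\chi=0$ on $[3,\infty)$. Put $H=\int\chi(\rho)\Phi\,\fe\,dr$. By \eqref{cons},
\[
H'\le P+C\cN(s_n+t,2\tau),\qquad H(0)\le CT\cN(s_n,c_1T).
\]
By \eqref{ext}, both $\bN(t,2\tau)$ and $\bN(0,c_1T)$ are at most $Ce^{-\lambda c_1T}$. With \eqref{Pbound} and Fatou's lemma we obtain
\[
\limsup_nH(t)\le C\tau\big(T^{-q}\cE(T,c_1)+e^{-\lambda c_1T}\big).
\]
On the other hand, $H(t)\ge\frac14\phi(c_2)\tau\big(\cN(s_n+t,c_2\tau)-\cN(s_n+t,2\tau)\big)$. This proves \eqref{iter}.
\end{proof}

\subsection{The limiting solution}
Let
\[
\mathcal O=\{(t,r):t<0,\ r>0\}\cup\{(t,r):t\in\R,\ r>R_0\}.
\]
For a function $U$ on $\mathcal O$, define $\cN_U$ like $\cN$, with $W=r^mU$.

\begin{proposition}\label{P:limit}
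There is a continuous radial solution $U$ of the undamped equation on $\mathcal O$, in the sense of distributions, such that
\begin{enumerate}
\item[(a)] $\|\vec U(t)-(Q,0)\|_\cH\le Ce^{\lambda t}$ for $t<0$;
\item[(b)] $\cN_U(t,R)\le C\min(1,e^{-\lambda(R-t_+)})$ for $t\in\R$ and $R\ge R_0$;
\item[(c)] $\cN_U(t,R)\le C_{c,k}R^{-k}$ for all $c>0$, $k\ge1$, $t\ge0$ and $R\ge\max(ct,R_0)$.
\end{enumerate}
Moreover, $U$ does not coincide with $Q$ on any half-space $\{t<-T\}$.
\end{proposition}

\begin{proof}
On compact time intervals, $\vec u(s_n+t)$ is bounded in $\cH$ for $t\le0$, and in $H^1\times L^2(|x|>R_0)$ for all $t$. By the equation, $u_{tt}(s_n+t)$ is bounded in the corresponding $H^{-1}$ spaces.

The one-dimensional Sobolev inequality shows that $u(s_n+\cdot)$ is bounded in $C^{1/2}_{loc}(\mathcal O)$. Along a subsequence it converges locally uniformly to some $U$, and $\vec u(s_n+t)\rightharpoonup\vec U(t)$ in the above spaces for each $t$. Since $\alpha\to0$, $U$ solves the undamped equation. Properties (a), (b) and (c) follow from \eqref{exit}, \eqref{ext} and \eqref{poly} by weak lower semicontinuity. As $\Pi$ has finite rank, \eqref{exit} also gives $\|\Pi(U(t)-Q)\|+\|\Pi U_t(t)\|>0$ for every $t<0$.
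\end{proof}

\section{A rigidity theorem}\label{s:rig}

\begin{theorem}\label{T:rig}
Let $Q$ be an equilibrium, $0<\lambda\le\frac14$ and $R_0\ge2$. Let $U$ be a continuous radial solution of the undamped equation on $\mathcal O$ which satisfies {\rm(a)}, {\rm(b)} and {\rm(c)}. Then $U=Q$ for $t<-R_0-2$.
\end{theorem}

We improve the decay of $U-Q$ twice. A Carleman inequality turns the polynomial decay (c) into exponential decay. Analytic continuation in the time frequency then gives decay faster than any exponential. Throughout this section $W=r^mU$.

\subsection{A Carleman inequality}
The weight is a function of $y^2/s$, a variable suggested by the Gaussian weights for Schr\"odinger equations in \cite{EKPV}. Here $\Box=\partial_s^2-\partial_y^2$.

\begin{lemma}\label{L:carl}
Let $N\ge1$ and $e^\psi=(y^2/s)^N$. Let $w\in H^1(\R^2)$ have compact support in $\{s>N,\ y>\sqrt{20Ns}\}$, with $\Box w\in L^2$. Then
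\begin{equation}\label{carl}
\iint\frac ys\,e^{2\psi}w^2\le\frac8N\iint sy\,e^{2\psi}|(\Box+1)w|^2 .
\end{equation}
\end{lemma}

\begin{proof}
By mollification we may assume that $w$ is smooth. Let $z=e^\psi w$, $g=e^\psi(\Box+1)w$ and $X=y\partial_s+2s\partial_y$. Then
\[
g=\Box z+z+\frac{2N}{sy}Xz+\mathcal Vz,\qquad \mathcal V=\frac{N(N-1)}{s^2}-\frac{2N(2N+1)}{y^2}.
\]
The field $X$ is divergence free, and $\iint\Box z\,Xz=-\iint z_sz_y$. Therefore
\[
\iint gXz=\iint\Big(\frac{2N}{sy}(Xz)^2-z_sz_y-\frac12(X\mathcal V)z^2\Big).
\]
We bound the terms as follows:
\begin{gather*}
-z_sz_y=\frac y{2s}z_s^2-\frac{z_sXz}{2s}\ge\frac y{4s}z_s^2-\frac{(Xz)^2}{4sy},\qquad |gXz|\le\frac N{sy}(Xz)^2+\frac{sy}{4N}g^2,\\
-\frac12X\mathcal V=\frac{N(N-1)y}{s^3}-\frac{4N(2N+1)s}{y^3}\ge-\frac{12N^2s}{y^3}\ge-\frac1{32}\,\frac ys .
\end{gather*}
The last step uses $y^2\ge20Ns$. It follows that
\begin{equation}\label{carl1}
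\iint\frac ysz_s^2\le\frac1N\iint sy\,g^2+\frac18\iint\frac ysz^2 .
\end{equation}
Next we multiply $g$ by $yz/s$ and integrate by parts:
\[
\iint\frac ysgz=\iint\frac ys\big(z_y^2-z_s^2+(1+\mathcal V)z^2\big)+(2N+1)\iint\frac y{s^3}z^2 .
\]
On the support $y^2\ge20N^2$, so $\mathcal V\ge-\frac3{10}$. Using $|gz|\le\frac14z^2+g^2$ and \eqref{carl1}, we get
\[
\Big(\frac7{10}-\frac14-\frac18\Big)\iint\frac ysz^2\le\iint\Big(\frac{sy}N+\frac ys\Big)g^2\le\frac2N\iint sy\,g^2 .
\]
The constant on the left exceeds $\frac14$.
\end{proof}

\subsection{Exponential decay outside every cone}

\begin{lemma}\label{L:exp}
For every $c>0$ there are $C,\eta>0$ such that
\[
|W(t,r)|\le Ce^{-\eta(r-ct_+)},\qquad t\in\R,\ r>R_0 .
\]
\end{lemma}

\begin{proof}
It suffices to prove this with $3c$ in place of $c$, for $0<c<\frac13$. Constants may depend on $c$. We use the Lorentz coordinates
\[
s=\frac{t-cr}{\sqrt{1-c^2}},\qquad y=\frac{r-ct}{\sqrt{1-c^2}},
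\]
and work in the region $\Gamma=\{s>0,\ y>0,\ r>R_0\}$. There $0<ct<r$, and $r$ is comparable to $s+y$.

By (c) and \eqref{Gest}, $(\Box+1)W=V_0W$ on $\Gamma$ with $|V_0|\le C/s$. Property (c) also shows that $W^2+|\nabla_{s,y}W|^2$ has finite moments of all orders on $\Gamma$. Since $r-t$ is a positive multiple of $y-s$, (b) gives $\eta_0>0$ such that
\begin{equation}\label{outer}
\iint_{\Gamma\cap\{y\ge2s\}}sy\,e^{\eta_0y}\big(W^2+|\nabla_{s,y}W|^2\big)<\infty .
\end{equation}

Let $\chi$ be smooth, with $\chi=0$ on $(-\infty,2]$ and $\chi=1$ on $[3,\infty)$. For large $N$ put
\[
w=\chi\Big(\frac sN\Big)\chi\Big(\frac{y^2}{20Ns}\Big)W\qquad\text{on }\Gamma,
\]
and $w=0$ elsewhere. The cutoff has derivatives of order one and two bounded uniformly in $N$. Hence $(\Box+1)w=V_0w+\mathcal R$, where $|\mathcal R|\le C(|W|+|\nabla_{s,y}W|)$ and $\mathcal R$ is supported in the union of
\[
\Sigma_1=\{2N\le s\le3N,\ y^2\ge40Ns\},\qquad \Sigma_2=\{s\ge2N,\ 40Ns\le y^2\le60Ns\}.
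\]
All moments being finite, a truncation at infinity extends \eqref{carl} to $w$. For large $N$ the term $V_0w$ is absorbed by the left side, since $syV_0^2\le Cy/s$.

On $\Sigma_2$ we have $e^{2\psi}\le(60N)^{2N}$. On $\Sigma_1$ we have $y\ge2s$ and
\[
e^{2\psi}\le N^{-2N}y^{4N}\le(16N/\eta_0^2)^{2N}e^{\eta_0y},
\]
so \eqref{outer} applies. Thus there is $C_1\ge60$ such that, for all large $N$,
\[
\iint_{\{s\ge3N,\ y\ge\sqrt{60Ns}\}}\frac ys\Big(\frac{y^2}s\Big)^{2N}W^2\le(C_1N)^{2N}.
\]
Given a large integer $j$, take $N=\eta_1j$ with $\eta_1=c^2/(eC_1)<\frac13$. On the set $\{j\le s\le j+1,\ y\ge cs\}$ we have $s\ge3N$ and $y^2/s\ge eC_1N$. The integral of $W^2$ over this set is therefore at most $c^{-1}e^{-2\eta_1j}$.

The region $\{t\ge0,\ r\ge2ct\}$ is contained in $\{y\ge cs\}$. The last estimate covers its part where $y\le2s$, and (b) covers the rest. Hence, for some $\eta_2>0$,
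\[
\iint_{\{t\ge0,\ r\ge\max(2ct,R_0)\}}e^{\eta_2r}W^2\,dt\,dr<\infty .
\]
By (b), $W$ is bounded and uniformly $\frac12$-H\"older continuous on $\R\times(R_0,\infty)$. So $|W|\ge\frac12|W(t,r)|$ on a square with corner $(t,r)$ and side comparable to $W(t,r)^2$. This gives $|W|\le Ce^{-\eta_2r/6}$ for $t\ge0$, $r\ge3ct$. For $r\le3ct$ we use that $W$ is bounded, and for $t\le0$ we use (b).
\end{proof}

\subsection{Decay faster than any exponential}
The next lemma is a division argument of Paley-Wiener type, as in \cite{Tr}. Analyticity in the time frequency was used for a related purpose in \cite{KK}, and the iteration on decay rates is in the spirit of \cite{FH}. For $0<\eps_0<\lambda/2$, let $\cX(\eps_0,\sigma_0)$ be the set of radial functions $g$ such that
\[
e^{\sigma|x|-\eps t}g\in L^2(\R^{1+d})\qquad\text{for all }\eps\in(\eps_0,\lambda/2)\text{ and }\sigma<\sigma_0 .
\]

\begin{lemma}\label{L:div}
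Let $\eps_0<\sigma_0<\sigma_1$. If $g\in\cX(\eps_0,\sigma_0)$ and $h:=(\partial_t^2-\Delta+1)g$ belongs to $\cX(\eps_0,\sigma_1)$, then $g\in\cX(\eps_0,\sigma_1)$.
\end{lemma}

\begin{proof}
Write $x=(x_1,x')$ and fix $\xi\in\R^{d-1}$. For $z$ in the strip $\eps_0<\re z<\lambda/2$, put
\[
\hat g(z,x_1)=\iint e^{-zt-ix'\cdot\xi}g\,dt\,dx',
\]
and define $\hat h$ likewise. By the Cauchy-Schwarz inequality, $\hat g$ and $\hat h$ are holomorphic in $z$ with values in $L^2(e^{2\sigma|x_1|}dx_1)$, for $\sigma<\sigma_0$ and $\sigma<\sigma_1$ respectively. They satisfy
\[
-\partial_1^2\hat g+\mu^2\hat g=\hat h,\qquad\mu=\sqrt{1+|\xi|^2+z^2},\quad\re\mu>0 .
\]
For $\im z>0$ we have $0<\arg\mu<\arg z<\pi/2$ and $d\mu/dz=z/\mu$. Hence $\re\mu$ increases with $\re z$ and decreases with $|\im z|$. It tends to $\re z$ as $|\im z|\to\infty$. In particular $|\mu|\ge\eps_0$, and
\begin{equation}\label{conv}
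\hat g=\frac1{2\mu}e^{-\mu|\cdot|}*\hat h .
\end{equation}

The function $a(z)=\int e^{\mu x_1}\hat h\,dx_1$ is holomorphic on the part $\Omega$ of the strip where $\re\mu<\sigma_1$. Two integrations by parts show that $a=0$ on the open set where $\re\mu<\sigma_0$. Every point of $\Omega$ is joined to that set by a path in $\Omega$: first decrease $\re z$ until it lies in $(\eps_0,\sigma_0)$, and then increase $|\im z|$. Therefore $a=0$ on $\Omega$, and there \eqref{conv} becomes
\begin{equation}\label{volt}
\hat g(z,x_1)=-\frac1\mu\int_{x_1}^\infty\sinh\big(\mu(y-x_1)\big)\hat h(z,y)\,dy .
\end{equation}

Let $0<\sigma<\sigma_2<\sigma_3<\sigma_1$. If $\re\mu\ge\sigma_2$, apply Young's inequality to \eqref{conv} with the weight $e^{\sigma x_1}$. If $\re\mu<\sigma_2$, apply it to \eqref{volt} with the weight $e^{\sigma_3x_1}$. In both cases
\[
\|e^{\sigma x_1}\hat g\|_{L^2(x_1>0)}\le C\|e^{\sigma_3|x_1|}\hat h\|_{L^2(\R)},
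\]
with $C$ independent of $z$ and $\xi$. By Plancherel's theorem in $(t,x')$, $e^{\sigma x_1-\eps t}g$ is square integrable on $\{x_1>0\}$. Since $g$ is radial, restricting to a narrow cone around the $x_1$-axis gives $e^{\sigma'|x|-\eps t}g\in L^2$ for all $\sigma'<\sigma$.
\end{proof}

\subsection{Proof of Theorem~\ref{T:rig}}
Let $R_1=R_0+2$. Let $\chi(r)$ be smooth, equal to $0$ for $r\le R_0+1$ and to $1$ for $r\ge R_1$. The function $g=\chi\cdot(U-Q)$ solves
\[
(\partial_t^2-\Delta+1)g=Vg+S\qquad\text{on }\R^{1+d},
\]
where $|V|\le C(|U|^\beta+|Q|^\beta)$ for $r>R_0$ and $V=0$ elsewhere. The commutator $S$ is supported in $r\le R_1$. By (a) and (b),
\[
\|S(t)\|+\|g(t)\|_{L^\infty}\le Ce^{-\lambda t_-}.
\]

\emph{Step 1: all exponential weights are allowed.} Fix $0<c<\frac12$. Combining the last bound with Lemma~\ref{L:exp} and the decay of $Q$, we find $\eta\in(0,\lambda/2]$ such that
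\[
|V|\le Ce^{-\eta(r-ct_+)},\qquad |g|\le Ce^{-\lambda t_-/2}e^{-\eta(r-ct_+)} .
\]
Hence $g\in\cX(c\eta,\eta)$.

Suppose that $g\in\cX(kc\eta,k\eta)$ for an integer $k\ge1$ with $(k+1)c\eta<\lambda/4$. Treating $t\ge0$ and $t\le0$ separately, we see that $Vg+S$ belongs to $\cX((k+1)c\eta,(k+1)\eta)$. Since $(k+1)c\eta<k\eta$, Lemma~\ref{L:div} shows that $g$ belongs to this class too.

The induction reaches an integer $k$ with $kc\eta<\lambda/4$ and $k\eta\ge\lambda/(4c)-\eta$. As $c$ is arbitrarily small, we conclude that, with $\eps=\lambda/3$,
\[
e^{\sigma|x|-\eps t}g\in L^2(\R^{1+d})\qquad\text{for every }\sigma>0 .
\]

\emph{Step 2: vanishing for large $r$.} Extend $z=e^{\sigma r-\eps t}r^mg$ by zero to $(t,r)\in\R^2$. Then $z\in L^2(\R^2)$ and
\[
\big((\partial_t+\eps)^2+1-(\partial_r-\sigma)^2\big)z=\Big(V-\frac{m(m-1)}{r^2}\Big)z+e^{\sigma r-\eps t}r^mS .
\]
The symbol of the left side is $\mu^2-(i\xi-\sigma)^2$ with $\mu=\sqrt{1+(\eps+i\omega)^2}$. Here $0<\re\mu\le\sqrt{1+\eps^2}\le2$, so for $\sigma>2$ the symbol has modulus at least $(\sigma-2)^2$. Therefore
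\[
(\sigma-2)^2\|z\|_{L^2}\le C\|z\|_{L^2}+Ce^{\sigma R_1},
\]
with $C$ independent of $\sigma$. Letting $\sigma\to\infty$ gives $U=Q$ for $r>R_1$ and all $t$.

\emph{Step 3: propagation towards the origin.} On $\{t<0,\ r>0\}$, the continuous function $w=r^m(U-Q)$ solves $w_{rr}-w_{tt}=\tilde Vw$ with $\tilde V$ locally bounded. It vanishes for $r>R_1$. For $t<-R_1$ and $0<r<R_1$, d'Alembert's formula with $r$ as evolution variable reads
\[
w(t,r)=\frac12\int_r^{R_1}\int_{|t'-t|\le r'-r}(\tilde Vw)(t',r')\,dt'\,dr' .
\]
The same formula holds at every point of this triangle of integration, which is a compact subset of $\{t<0,\ r>0\}$. Gronwall's lemma gives $w(t,r)=0$. \qed

\section{Proofs of Theorems \ref{T1}, \ref{T2} and \ref{T3}}\label{s:proofs}

\subsection{Proof of Theorem~\ref{T1}}
The first assertion is Proposition~\ref{P:seq}. Let $Q$ be a nondegenerate limit. If $\nu(t)$ did not tend to $0$, Proposition~\ref{P:limit} would contradict Theorem~\ref{T:rig}. Hence $\vec u(t)\to(Q,0)$.

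To prove \eqref{rate}, set $\mathcal L=D+\alpha\la v,v_t\ra$. By the equation and \eqref{taylor},
\[
\frac d{dt}\la v,v_t\ra=2\|v_t\|^2-2D+o(\nu^2).
\]
Together with \eqref{energy}, this gives
\begin{equation}\label{lyap}
|\mathcal L'+2\alpha\mathcal L|\le\big(o(1)\alpha+|\alpha'|\big)\nu^2\qquad\text{as }t\to\infty .
\end{equation}
Fix $0<\kappa<1$. Take $t_1$ so large that Lemma~\ref{L:local} applies and $2\alpha\le\lambda$ on $[t_1,\infty)$. Since $Z$ is bounded, the maximum principle gives
\[
Z(t)\le\delta_0^2e^{-2\lambda(t-t_1)}+\lambda\int_{t_1}^\infty e^{-2\lambda|t-s|}D(s)\,ds .
\]
Let
\[
\Theta(t)=e^{2\kappa A(t_1)}+\sup_{t_1\le s\le t}e^{2\kappa A(s)}D(s).
\]
For all $s,t\ge t_1$ we have $D(s)\le\Theta(t)e^{-2\kappa A(t)}e^{\lambda|t-s|}$. For $s\le t$ this follows from $2\alpha\le\lambda$, and for $s\ge t$ from the monotonicity of $D$. Hence
\begin{equation}\label{nuTheta}
\nu(t)^2\le C\,\Theta(t)e^{-2\kappa A(t)},
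\end{equation}
with $C$ independent of $t_1$.

Multiply \eqref{lyap} by $e^{2A}$ and integrate from $t_1$ to $t$. We use \eqref{nuTheta} and
\[
\int_{t_1}^t\alpha e^{2(1-\kappa)A}\le\frac{e^{2(1-\kappa)A(t)}}{2(1-\kappa)},\qquad \int_{t_1}^\infty|\alpha'|=\alpha(t_1),\qquad |\mathcal L-D|\le\alpha\nu^2 .
\]
The result is $e^{2\kappa A(t)}D(t)\le C(t_1)+\eps(t_1)\Theta(t)$, where $\eps(t_1)\to0$ as $t_1\to\infty$. Once $\eps(t_1)\le\frac12$, it follows that $\Theta$ is bounded. Then \eqref{nuTheta} is \eqref{rate}. \qed

\subsection{Proof of Theorem~\ref{T2}}
On a small closed ball of $\cH$ around $0$, we have $\frac14\|\vec u\|_\cH^2\le E(\vec u)\le\|\vec u\|_\cH^2$, and $K_0(u)>0$ unless $u=0$. So $0$ is the only equilibrium in this ball. Small solutions stay in the ball because the energy does not increase.

By \eqref{energy}, $E(\vec u(t))\ge E(\vec u(0))e^{-8A(t)}>0$. This proves the first assertion. Under \ref{Ha}, Theorem~\ref{T1} applies with $Q=0$. For large $t$ the quantities $\nu^2$, $D$ and $\mathcal L$ are then comparable, and \eqref{lyap} gives
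\[
\mathcal L'/\mathcal L=-(2+o(1))\alpha+O(|\alpha'|).
\]
Integration gives the second assertion. \qed

\subsection{Proof of Theorem~\ref{T3}}
Here $D\equiv0$. After a time translation, $\nu\le\delta_0$ on $(-\infty,0]$. By \eqref{local} and the maximum principle, $\nu(t)^2\le CZ(t)\le Ce^{2\lambda t}$ for $t\le0$. With Lemma~\ref{L:avg}, this shows that \eqref{avg} holds on all of $\R$.

The proofs of Lemma~\ref{L:ext} and Proposition~\ref{P:mor} therefore apply with $s_n=0$, and without the restriction $t\ge1$. So $U=u$ satisfies (a), (b) and (c). By Theorem~\ref{T:rig}, $u=Q$ for $t<-R_0-2$. As long as $\nu\le\delta_0$, \eqref{local} gives $|Y'|\le CY$ and $\nu\le CY$. Hence $\nu\equiv0$. \qed

\appendix
\section{The {\L}ojasiewicz-Simon inequality and nondegeneracy}\label{app}

\begin{proposition}
Let $\ell\in\R$. Inequality \eqref{LS} holds at every equilibrium with $J(Q)=\ell$ if and only if all these equilibria are nondegenerate. Moreover, an isolated equilibrium at which \eqref{LS} holds is nondegenerate.
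\end{proposition}

The first step below is a one-dimensional case of the principle that \eqref{LS} forces a Morse-Bott structure; see \cite{Fe} for analytic functionals.

\begin{proof}
If $Q$ is nondegenerate, then $\|J'(\varphi)\|_{H^{-1}}\ge c\|\varphi-Q\|_{H^1}$ near $Q$, and \eqref{LS} follows from Taylor's formula.

\emph{Step 1: a degenerate $Q$ satisfying \eqref{LS} lies on a curve of equilibria.} By uniqueness for the radial ordinary differential equation, the kernel of $L_Q$ is spanned by one function $\varphi_0$, with $\|\varphi_0\|=1$. The implicit function theorem gives a $C^1$ curve $Q_c=Q+c\varphi_0+h(c)$ and a $C^1$ function $\rho$ such that
\[
\la h(c),\varphi_0\ra=0,\qquad h(0)=0,\qquad J'(Q_c)=\rho(c)\varphi_0,\qquad\rho(0)=\rho'(0)=0 .
\]
The function $g(c)=J(Q_c)-J(Q)$ has derivative $\rho$, so it is $C^2$ with $g(0)=g'(0)=g''(0)=0$. By \eqref{LS}, $|g|\le C_0g'^2$ on an interval around $0$. Shrink the interval so that $|g''|<1/(2C_0)$ on it.

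Suppose that $g(c_1)\ne0$ for some $c_1>0$ in the interval, and let $c_0\in[0,c_1)$ be the last zero of $g$ before $c_1$. On $(c_0,c_1]$ the derivative of $\sqrt{|g|}$ has modulus at least $1/(2\sqrt{C_0})$. Hence $|g(c)|\ge(c-c_0)^2/(4C_0)$ there, and the bound on $g''$ forces $g'(c_0)\ne0$. Then $c_0>0$, and $g$ vanishes at both ends of $[0,c_0]$ without vanishing identically. So $g$ has a critical point at which $g\ne0$, contradicting $|g|\le C_0g'^2$.

The case $c_1<0$ is symmetric, so $g\equiv0$ near $0$. The $Q_c$ are thus distinct equilibria with $J(Q_c)=J(Q)$. They are degenerate, because $L_{Q_c}\partial_cQ_c=0$. This proves the last assertion of the proposition.

\emph{Step 2: such a curve would have to end.} Let $\mathcal K$ be the set of degenerate equilibria with $J=\ell$, and assume \eqref{LS} at each of them. By \eqref{AR}, $\mathcal K$ is bounded in $H^1$. It is compact, because $Q=(1-\Delta)^{-1}f(Q)$, the last map in \eqref{maps} is compact, and invertibility of $L_Q$ is an open condition.

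The map $Q\mapsto Q(0)$ is continuous on $\mathcal K$ by elliptic regularity. It is injective by uniqueness for the radial equation. If $\mathcal K\ne\emptyset$, choose $Q\in\mathcal K$ maximizing $Q(0)$. By Step~1, $c\mapsto Q_c(0)$ is a continuous injective function on an open interval, with a maximum at $c=0$. This is impossible, so $\mathcal K=\emptyset$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{BRS1} N. Burq, G. Raugel, W. Schlag, \emph{Long time dynamics for damped Klein-Gordon equations}, Ann. Sci. \'Ec. Norm. Sup\'er. 50 (2017).

\bibitem{BRS2} N. Burq, G. Raugel, W. Schlag, \emph{Long time dynamics for weakly damped nonlinear Klein-Gordon equations}, arXiv:1801.06735.

\bibitem{CEG} A. Cabot, H. Engler, S. Gadat, \emph{On the long time behavior of second order differential equations with asymptotically small dissipation}, Trans. Amer. Math. Soc. 361 (2009).

\bibitem{Caz} T. Cazenave, \emph{Uniform estimates for solutions of nonlinear Klein-Gordon equations}, J. Funct. Anal. 60 (1985).

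\bibitem{CMY} R. C\^ote, Y. Martel, X. Yuan, \emph{Long-time asymptotics of the one-dimensional damped nonlinear Klein-Gordon equation}, Arch. Ration. Mech. Anal. 239 (2021).

\bibitem{DPG} J. D\'avila, M. del Pino, I. Guerra, \emph{Non-uniqueness of positive ground states of non-linear Schr\"odinger equations}, Proc. Lond. Math. Soc. 106 (2013).

\bibitem{DKM} T. Duyckaerts, C. Kenig, F. Merle, \emph{Classification of radial solutions of the focusing, energy-critical wave equation}, Camb. J. Math. 1 (2013).

\bibitem{EKPV} L. Escauriaza, C. Kenig, G. Ponce, L. Vega, \emph{Hardy's uncertainty principle, convexity and Schr\"odinger evolutions}, J. Eur. Math. Soc. 10 (2008).

\bibitem{Fe} P. Feehan, \emph{On the Morse-Bott property of analytic functions on Banach spaces with {\L}ojasiewicz exponent one half}, Calc. Var. Partial Differential Equations 59 (2020).

\bibitem{FH} R. Froese, I. Herbst, \emph{Exponential bounds and absence of positive eigenvalues for $N$-body Schr\"odinger operators}, Comm. Math. Phys. 87 (1982).

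\bibitem{Gr} G. M. Graf, \emph{Asymptotic completeness for $N$-body short-range quantum systems: a new proof}, Comm. Math. Phys. 132 (1990).

\bibitem{GJL} Y. Guo, W. Ji, Y. Luo, \emph{Uniqueness of bound states for double-power scalar field equations}, arXiv:2610.15232.

\bibitem{HJ} A. Haraux, M. A. Jendoubi, \emph{On the convergence of global and bounded solutions of some evolution equations}, J. Evol. Equ. 7 (2007).

\bibitem{JLSX} H. Jia, B. Liu, W. Schlag, G. Xu, \emph{Generic and non-generic behavior of solutions to the defocusing energy critical wave equation with potential in the radial case}, arXiv:1506.04763.

\bibitem{KK} A. I. Komech, A. A. Komech, \emph{Global attractor for a nonlinear oscillator coupled to the Klein-Gordon field}, Arch. Ration. Mech. Anal. 185 (2007).

\bibitem{Kw} M. K. Kwong, \emph{Uniqueness of positive solutions of $\Delta u-u+u^p=0$ in $\R^n$}, Arch. Ration. Mech. Anal. 105 (1989).

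\bibitem{LZ} Z. Li, L. Zhao, \emph{Asymptotic decomposition for nonlinear damped Klein-Gordon equations}, arXiv:1511.00437.

\bibitem{MM} Y. Martel, F. Merle, \emph{A Liouville theorem for the critical generalized Korteweg-de Vries equation}, J. Math. Pures Appl. 79 (2000).

\bibitem{NS} K. Nakanishi, W. Schlag, \emph{Global dynamics above the ground state energy for the focusing nonlinear Klein-Gordon equation}, J. Differential Equations 250 (2011).

\bibitem{St} W. Strauss, \emph{Existence of solitary waves in higher dimensions}, Comm. Math. Phys. 55 (1977).

\bibitem{Tang} M. Tang, \emph{Uniqueness of bound states to $\Delta u-u+|u|^{p-1}u=0$ in $\R^n$, $n\ge3$}, Invent. Math. (2026), arXiv:2409.06915.

\bibitem{Tr} F. Tr\`eves, \emph{Differential polynomials and decay at infinity}, Bull. Amer. Math. Soc. 66 (1960).

\end{thebibliography}

\end{document}
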